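# The first variation of the mass of a log-concave function, by polar coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Colesanti–Fragalà formula for the first variation of the integral of a log-concave function, in the general form due to Rotem. In polar coordinates centred inside the epigraph, the difference quotient has an integrand bounded by a constant multiple of its own pointwise limit. One passage to the limit then gives the interior term and the boundary term together.

## 1. Statement and background

Throughout, $u,v:\mathbb R^n\to\mathbb R\cup\{+\infty\}$ are lower semicontinuous and not identically $+\infty$. Put
$$f=e^{-u},\qquad g=e^{-v},\qquad K=\{u<\infty\},\qquad L=\{v<\infty\}.$$
Write $v^*(y)=\sup_x(\langle x,y\rangle-v(x))$ for the Fenchel conjugate, $h_E(y)=\sup_{x\in E}\langle x,y\rangle$ for the support function of a set $E$, and $\nu_K$ for the outer unit normal of $K$. Define
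$$(f\oplus t\cdot g)(x)=\sup_{a+tb=x}f(a)g(b)^t,\qquad 
\delta J(f,g)=\lim_{t\to0^+}\frac1t\Big(\int f\oplus t\cdot g-\int f\Big).$$

**Theorem 1.** *Let $u$ be convex with $0<\int f<\infty$. Suppose that $v$ is convex, or that $v(x)\ge a|x|-b$ for some $a>0$ and $b\in\mathbb R$. Then $\delta J(f,g)$ exists in $(-\infty,+\infty]$, and*
$$\delta J(f,g)=\int_K v^*(\nabla u)\,f\,dx+\int_{\partial K}h_L(\nu_K)\,f\,d\mathcal H^{n-1}.\tag{1}$$
*The negative parts of both integrands are integrable.*

The main results of Colesanti and Fragalà [2, Theorems 4.5 and 4.6 of the arXiv version] concern two classes of convex functions:

- $\mathcal L'$: finite $C^2$ functions on $\mathbb R^n$ with positive definite Hessian and superlinear growth.
- $\mathcal L''$: functions whose domain is a $C^2_+$ convex body, which are continuous on it and $C^2$ with positive definite Hessian inside it, and whose gradient blows up at its boundary.

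They are stated in terms of the area measures $\mu(f)=(\nabla u)_\sharp(f\,dx)$ and $\sigma(f)=(\nu_K)_\sharp(f\,\mathcal H^{n-1}|_{\partial K})$.

**Corollary 2 (Colesanti–Fragalà).** *Let $u,v$ both lie in $\mathcal L'$ or both in $\mathcal L''$, and let $u^*-cv^*$ be convex for some $c>0$. Then $\delta J(f,g)$ is finite, and*
$$\delta J(f,g)=\int_{\mathbb R^n}v^*\,d\mu(f)+\int_{S^{n-1}}h_L\,d\sigma(f),$$
*where the second term is absent in the case of $\mathcal L'$.*

### Previous proofs

The proof in [2] takes eight steps and five auxiliary lemmas. It establishes the regularity of $f\oplus t\cdot g$, differentiates at $t>0$, and controls the limit $t\to0$ through mixed determinants of Hessians. The boundary term is computed separately.

The best known result is due to Rotem. Following work of Cordero-Erausquin and Klartag [3], he proved (1) for all convex $v$, first when $\sigma(f)=0$ [10] and then in general [11, Theorem 1.5]. His is the simplest proof of the full statement that I know. It has three stages.

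1. Indicator functions $g$ are treated using the variation formula for convex bodies, the Steiner polynomial, an anisotropic coarea formula for BV functions, and a divergence theorem from [10].
2. Compactly supported $g$ are treated by two comparison arguments. These use a pointwise differentiation lemma from [10] and the integrability of $\nabla f$ from [3].
3. General $g$ are treated by truncation, with the Prékopa–Leindler inequality justifying an exchange of limits.

Later approaches reach other functionals, under extra hypotheses. Ulivelli [14] treats compact domains by applying the weighted Aleksandrov lemma of Kryvonos and Langharst [8] to convex bodies that approximate the epigraph. A method of Fang, Ye and Zhang, described and used in [9], assumes $-\infty<\inf v^*$ and $v^*\le c_1u^*+c_2$. Sun and Zhu [13] treat an $L_p$ version for smooth finite functions and admissible perturbations.

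### What is new

The contribution is the proof. It uses no BV theory, mixed volumes, Prékopa–Leindler inequality, differentiation of Legendre transforms, or approximation of $f$ or $g$. It does not assume the variation formula for convex bodies, which comes out as a special case.

Two of its ideas are known. Viewing $\int f$ as a weighted volume of the epigraph is standard, and is applied to this problem in [14]. Computing variations of convex bodies along rays is the method of Huang, Lutwak, Yang and Zhang [6]. The new point is that rays can be used directly on the unbounded epigraph, because the integrand is then dominated by a multiple of its own limit; see (6).

Two extensions come with no further work. One is the nonconvex case of Theorem 1 (compare [7] for dilations of compact sets). The other is the weighted formula of Section 3.

Besides basic integration theory and elementary convexity, including separation, we use two textbook facts [4, 12].

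- A convex function is locally Lipschitz and almost everywhere differentiable in the interior of its domain. Hence the boundary of a convex set with interior points is locally a Lipschitz graph, and has a unique outer unit normal almost everywhere.
- The change of variables formula holds for injective locally Lipschitz maps.

## 2. The proof

### 2.1. Epigraphs

Write points of $\mathbb R^{n+1}$ as $X=(x,z)$, and set
$$A=\{(x,z):z\ge u(x)\},\qquad B=\{(x,z):z\ge v(x)\},\qquad dm=e^{-z}\,dx\,dz.$$
The sets $A$ and $B$ are closed. Sums of closed sets are $\sigma$-compact, hence measurable. The section of $A+tB$ above $x$ is empty or an interval unbounded above, and its infimum is $-\log(f\oplus t\cdot g)(x)$. Therefore
$$m(A)=\int f,\qquad m(A+tB)=\int f\oplus t\cdot g .$$

Since $\int f>0$, the convex set $A$ has interior points. Translating $A$ multiplies both sides of (1) by the same positive constant. So we assume that **$A$ contains the ball of radius $\varepsilon>0$ about the origin.**

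The boundary $\partial A$ is the disjoint union of two pieces. On each we define a measure $S$ and, $S$-almost everywhere, an outer normal vector $N$.

| piece | points $X$ | $N$ | $dS$ |
|---|---|---|---|
| graph | $(x,u(x))$ with $x\in\operatorname{int}K$ | $(\nabla u(x),-1)$ | $dx$ |
| wall | $(x,z)$ with $x\in\partial K$, $z\ge u(x)$ | $(\nu_K(x),0)$ | $d\mathcal H^{n-1}(x)\,dz$ |

For a nonempty closed set $E\subset\mathbb R^{n+1}$ define, whenever they exist,
$$D(E)=\lim_{t\to0^+}\frac{m(A+tE)-m(A)}t,\qquad I(E)=\int_{\partial A}h_E(N)\,e^{-z}\,dS .$$
We have $h_B(y,-1)=v^*(y)$, $h_B(y,0)=h_L(y)$ and $\int_{u(x)}^\infty e^{-z}dz=f(x)$. So the graph and the wall contribute to $I(B)$ exactly the two terms of (1). **Thus (1) says that $D(B)=I(B)$.**

Call a set $E$ *coercive* if there are $\alpha,\beta>0$ such that $z\ge\alpha|X|-\beta$ for all $X=(x,z)\in E$.

**Lemma 3.** *Let $E$ be the epigraph of a proper lower semicontinuous convex function. Either $E$ is coercive, or $E+\mathbb R_+W=E$ for some horizontal vector $W=(w,0)\ne0$.*

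*Proof.* If $E$ is not coercive, choose $X_k\in E$ with $z_k<|X_k|/k-k$. Then $|X_k|\to\infty$, and a subsequence of $X_k/|X_k|$ tends to a unit vector $(w,\zeta)$ with $\zeta\le0$. Since $E$ is closed and convex, $E+\mathbb R_+(w,\zeta)=E$. We have $w\neq0$ because the function never equals $-\infty$. We may replace $\zeta$ by $0$ because $E$ is an epigraph. ∎

The sum of a ball and a horizontal ray has infinite $m$-measure. Since $m(A)<\infty$, the set $A$ is coercive.

### 2.2. Polar coordinates

At $S$-almost every $X$, the vector $N$ is the only outer normal of $A$ up to scaling. On the graph this holds wherever $u$ is differentiable. On the wall it holds wherever $z>u(x)$ and $\nu_K(x)$ is unique, since every normal at such a point is horizontal. At all these points
$$\langle X,N\rangle=h_A(N)\ge\varepsilon|N|>0,\tag{2}$$
and, for any vector $V$,
$$\langle V,N\rangle<0\quad\Longrightarrow\quad X+tV\in A\ \text{ for all small }t>0.\tag{3}$$
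Indeed, if the conclusion of (3) fails, then by convexity the ray $\{X+tV:t>0\}$ misses $A$. Separating it from $A$ gives an outer normal $N'$ at $X$ with $\langle V,N'\rangle\ge0$, contrary to uniqueness.

Since $0\in\operatorname{int}A$, the map $(X,r)\mapsto rX$ is a bijection from $\partial A\times(1,\infty)$ onto the complement of $A$. Its Jacobian with respect to $dS\,dr$ is $r^n\langle X,N\rangle$. On the graph this is the computation
$$\left|\det\begin{pmatrix}r\,\mathrm{Id}&x\\ r\nabla u^{\mathsf T}&u\end{pmatrix}\right|=r^n\big(\langle x,\nabla u\rangle-u\big).$$
On the wall, $S$ is surface measure and $|N|=1$. There the $n$ tangent directions are stretched by $r$, and the $r$-derivative $X$ has normal component $\langle X,N\rangle$. Hence, for every Borel set $G\supset A$,
$$m(G)-m(A)=\int_{\partial A}\int_1^\infty \mathbf 1_G(rX)\,r^ne^{-rz}\,dr\;\langle X,N\rangle\,dS.\tag{4}$$

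### 2.3. The main step

**Proposition 4.** *If $E$ is closed and coercive and $0\in E$, then $D(E)$ exists and equals $I(E)\in[0,\infty]$.*

*Proof.* Apply (4) to $G=A+tE$ and substitute $r=1+ts$. This gives
$$\frac{m(A+tE)-m(A)}{t}=\int_{\partial A}\int_0^\infty F_t(X,s)\,ds\;\langle X,N\rangle\,e^{-z}\,dS,\tag{5}$$
where
$$F_t(X,s)=\mathbf 1_{A+tE}(rX)\;r^ne^{z-rz},\qquad r=1+ts.$$
Put $\lambda(X)=h_E(N)/\langle X,N\rangle\in[0,\infty]$. We make three observations.

**(a) If $s>\lambda(X)$, then $F_t(X,s)=0$ for all $t>0$.** Indeed, $\langle rX,N\rangle>h_A(N)+t\,h_E(N)$ by (2), so $rX\notin A+tE$.

**(b) If $s<\lambda(X)$, then $F_t(X,s)\to1$ as $t\to0^+$.** Choose $P\in E$ with $\langle sX-P,N\rangle<0$. By (3), the point $rX-tP=X+t(sX-P)$ lies in $A$ for small $t$. So $rX\in A+tE$ for small $t$, and $r\to1$.

**(c) $F_t\le C$ for $0<t\le1$, with $C$ independent of $X,s,t$.** If $z\ge n$, then $F_t\le(re^{1-r})^n\le1$. Now let $z<n$ and $rX\in A+tE$. Take coercivity constants $\alpha,\beta$ valid for both $A$ and $E$. Then $\alpha,2\beta$ are valid for $A+tE$. Since $|X|\ge\varepsilon$, we get $rz\ge\alpha\varepsilon r-2\beta$. Hence $F_t\le e^{n+2\beta}\,r^ne^{-\alpha\varepsilon r}$, which is bounded in $r$.

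Thus, almost everywhere,
$$F_t\to\mathbf 1_{\{s\le\lambda\}}\qquad\text{and}\qquad0\le F_t\le C\,\mathbf 1_{\{s\le\lambda\}}.\tag{6}$$
Replacing $F_t$ by $\mathbf 1_{\{s\le\lambda\}}$ in (5) gives exactly $I(E)$. So (5) tends to $I(E)$, by dominated convergence if $I(E)<\infty$ and by Fatou's lemma if $I(E)=\infty$. ∎

This proves (1) when $B$ is coercive and $v(0)\le0$. The remaining cases follow by applying Proposition 4 to $A$ itself and to segments.

### 2.4. Proof of Theorem 1

*Integrability.* We have $A+tA=(1+t)A$, and $z\ge-\beta$ on $A$. So
$$m(A+tA)=(1+t)^{n+1}\int_Ae^{-tz}\,dm\le(1+t)^{n+1}e^{\beta t}\,m(A).$$
By (2) and Proposition 4,
$$\varepsilon\int_{\partial A}|N|\,e^{-z}\,dS\le I(A)=D(A)\le(n+1+\beta)\,m(A)<\infty.\tag{7}$$
In particular, $I(E)$ is finite for bounded $E$. For every nonempty $E$, the negative part of $h_E(N)e^{-z}$ is integrable, since $h_E(N)\ge-|P||N|$ for any $P\in E$.

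*Coercive $B$.* Pick $P=(p,\zeta)\in B$. Translation by $tP$ multiplies $m$ by $e^{-t\zeta}$, and $h_{E+P}=h_E+h_{\{P\}}$. So, whenever $D(E)$ exists,
$$D(E+P)=D(E)-\zeta\,m(A),\qquad I(E+P)=I(E)+I(\{P\}).\tag{8}$$
First let $E$ be the segment $[-P,0]$. Proposition 4 applies to both $E$ and $E+P$, with finite values, so $I(\{P\})=-\zeta\,m(A)$. Now take $E=B-P$. Proposition 4 and (8) give $D(B)=I(B)$.

This covers every $v\ge a|x|-b$, because the epigraph of $a|x|-b$ is coercive.

*Convex, noncoercive $B$.* We show that both sides are $+\infty$. By Lemma 3, $B+\mathbb R_+W=B$ for some horizontal $W\neq0$. Then $A+tB$ contains the sum of a ball and a horizontal ray, so $D(B)=\infty$.

Adding $t[0,W]$ to $A$ lengthens each chord parallel to $W$ by $t|W|$, and $e^{-z}$ is constant along these chords. By Fubini's theorem, $m(A+t[0,W])-m(A)$ is a fixed positive multiple of $t$. Hence $I([0,W])=D([0,W])>0$, so $\langle W,N\rangle>0$ on a set of positive $S$-measure. On that set $h_B(N)=\infty$. Thus $I(B)=\infty$. ∎

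### 2.5. Proof of Corollary 2

Functions in $\mathcal L'$ and $\mathcal L''$ satisfy the hypotheses of Theorem 1, and the stated formula is (1) written with push-forward measures. It remains to prove finiteness.

In both classes $u^*$ and $v^*$ are finite everywhere. The finite convex function $u^*-cv^*$ has an affine minorant, so
$$c\,v^*(y)\le u^*(y)+C_1\sqrt{1+|y|^2}$$
for some $C_1$. On the graph this reads $c\,h_B(N)\le h_A(N)+C_1|N|$. For $\mathcal L'$ the wall is empty. For $\mathcal L''$ the set $L$ is bounded, so $h_B(N)\le C_2|N|$ on the wall. By (2), in both cases $h_B(N)\le C_3\,h_A(N)$ almost everywhere on $\partial A$. Therefore $I(B)\le C_3\,I(A)<\infty$ by (7). ∎

## 3. Homogeneous weights

The same argument gives the variational formula behind the dual curvature measures of log-concave functions, which correspond to the weight $\omega(x)=|x|^{q-n}$. The versions of this formula in [1, 5, 14] assume that $g$ has compact support. When the origin is interior to $K$, exponential decay of $g$ is enough.

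**Theorem 5.** *Let $q>0$. Let $\omega\ge0$ be a Borel function on $\mathbb R^n\setminus\{0\}$, integrable on $S^{n-1}$, with $\omega(rx)=r^{q-n}\omega(x)$ for $r>0$. Let $u$ be as in Theorem 1, with $0\in\operatorname{int}K$. Suppose that $v(0)<\infty$ and $v(x)\ge a|x|-b$ with $a>0$. Then*
$$\lim_{t\to0^+}\frac1t\int(f\oplus t\cdot g-f)\,\omega\,dx=\int_Kv^*(\nabla u)\,f\omega\,dx+\int_{\partial K}h_L(\nu_K)\,f\omega\,d\mathcal H^{n-1}.$$

*Proof.* Since $A$ is coercive and $q>0$, we have $\int f\omega<\infty$. Adding a constant to $u$ multiplies both sides by the same positive factor. Adding a constant $\kappa$ to $v$ subtracts $\kappa\int f\omega$ from both sides. So we may assume $u(0)<0$ and $v(0)=0$, which gives $0\in\operatorname{int}A$ and $0\in B$.

Replace $dm$ by $\omega(x)\,dm$ and $dS$ by $\omega(x)\,dS$. By homogeneity, (4) holds with $r^q$ in place of $r^n$. The proof of Proposition 4 now applies to $E=B$ word for word, with $q$ in place of $n$. ∎
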